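\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\BV{\mathcal{BV}}
\def\dv{\operatorname{div}}
\def\Conf{\operatorname{Conf}}
\def\vac{\mathbf{1}}
\def\bY{\mathbf{Y}}
\def\sm{\mathsf{m}}
\def\sn{\mathsf{n}}

\begin{document}
\title[The $c=1$ string and the conifold]
{Homotopy Batalin--Vilkovisky Structures, the $c=1$ String and the Conifold}
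\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the chiral BRST complex of the $c=1$ string is equivalent, as a
homotopy Batalin--Vilkovisky algebra, to the polyvector fields on
$\C^2\setminus0$ twisted by the Bochner--Martinelli form. We deduce that the
closed string, after one class has been killed, is equivalent to a twisted
Kodaira--Spencer algebra of the punctured conifold. This settles the genus zero
operadic form of a conjecture made by Lian and Zuckerman~\cite{lz95} following
Ghoshal and Vafa~\cite{gv}.
\end{abstract}
\maketitle

\section*{Introduction}

A duality between string theories is often first noticed as an isomorphism of
cohomology rings. The interactions of the string, however, are higher
operations, and to compare these one needs an equivalence of the underlying
complexes. A well known example is the $c=1$ string at the self-dual radius.
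Witten~\cite{witten} found that its chiral ground ring is the ring of functions
on a plane, and that its closed string ground ring is the ring of functions on
the conifold $x_1x_4=x_2x_3$. Ghoshal and Vafa~\cite{gv} then proposed that the
string, with cosmological constant $\mu$, is the topological B-model of the
quadric $x_1x_4-x_2x_3=\mu$.

In this paper we consider the mathematical version of this proposal given by
Lian and Zuckerman in 1995 \cite[Section 7]{lz95}. Let $Z$ be the conifold
without its vertex. They observed that the BRST cohomology of the closed string
is nearly isomorphic to the Kodaira--Spencer ring $H^*(Z,\bigwedge T_Z)$, but
that its bracket and Batalin--Vilkovisky (BV) operator are deformations of the
geometric ones. They conjectured that there is a B-model of $Z$ which accounts
for the difference, and that it should be equivalent to the string as a field
theory. In genus zero, the operations of such a theory with one output form a
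homotopy BV algebra~\cite{getzler}.

We identify this algebra. In Theorem~\ref{chiral} we show that the chiral BRST
complex is equivalent to the Dolbeault complex of polyvector fields on
$\C^2\setminus0$, with BV operator the divergence plus or minus contraction with
the Bochner--Martinelli $(2,1)$-form. The deformation is therefore one unit of
three-form flux through $S^3$. Since the geometric model is a strict dg BV
algebra, it encodes the higher operations of the string in every arity. The proof
rests on a rigidity statement, Theorem~\ref{main}: an algebra with the cohomology
of the string is determined by one Massey product, provided that this product is
non-zero. For the string we compute it by Wick's theorem.

The BV structure on the cohomology is due to Witten and Zwiebach~\cite{wz} and to
Lian and Zuckerman~\cite{lz93}; see also Bouwknegt, McCarthy and
Pilch~\cite{bmp}. We use it as stated in~\cite{lz95}. Higher brackets of the
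discrete states were studied in~\cite{verlinde,wz}, but we know of no earlier
determination of the homotopy type. It cannot be read off from the cohomology,
because the complex is not formal (Corollary~\ref{nonformal}). The idea of using
the rigidity of polyvector fields to recognise a homotopy Gerstenhaber algebra
goes back to Tamarkin~\cite{tamarkin}.

Homotopy Gerstenhaber and homotopy BV structures on topological vertex algebras
were constructed in~\cite{ggt} and~\cite{gtv}, by using the antighost to contract
the components of non-zero conformal weight. Those constructions assume that the
weights are non-negative, which fails for the $c=1$ string. We use the same
contraction to pass to weight zero, and there we define the operations by an
algebraic version of the differential forms of~\cite{getzler,hz,ksv}.

Our application is to the closed string, in Theorem~\ref{closed}. The left and
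right fluxes combine to give a form on $Z$, and this defines the required
deformation of the Kodaira--Spencer algebra. One correction to the conjecture is
necessary: the string has an extra generator of ghost number one, and the
equivalence holds after this generator is killed. We then write down an exact
solution of the master equation which deforms the ground ring to that of the
smooth quadric. We do not treat operations of higher genus, nor do we compare the
invariant bilinear forms.

The paper is arranged as follows. We begin with conventions on BV algebras and
the definition of the twisted polyvector fields. We next construct a free
resolution of the polyvector fields on the plane, and use it to prove the
rigidity theorem in an abstract setting. In the fourth section we check that the
BRST complex satisfies its hypotheses. The last section concerns the closed
string and the cosmological constant.

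\section{BV algebras and polyvector fields}\label{conventions}

We work over $\C$, and all commutators are graded. A {\em dg BV algebra} is a
unital graded commutative dg algebra $(B,d)$ with a differential operator
$\Delta$ of order at most two and degree $-1$, such that $\Delta1=0$,
$\Delta^2=0$ and $[d,\Delta]=0$. The operation
\[
\{a,b\}=(-1)^{|a|}\bigl(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\bigr)
\]
is then a Gerstenhaber bracket, of which $d$ and $\Delta$ are derivations.

Until the last section, our algebras have a second grading by $\Z^2$, called the
{\em charge}, which is preserved by all operations and morphisms. Elements are
always chosen homogeneous. We write $B\simeq B'$ if $B$ and $B'$ are joined by a
zigzag of quasi-isomorphisms.

Let $\BV$ be the operad of unital BV algebras. By a {\em homotopy BV algebra} we
mean an algebra over a dg operad $\cP$ equipped with a quasi-isomorphism
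$\cP\to\BV$. Every dg BV algebra is then a $\cP$-algebra. Conversely, by Hinich's
comparison theorem~\cite{hinich}, every $\cP$-algebra is joined by a zigzag of
quasi-isomorphisms of $\cP$-algebras to a dg BV algebra, which is unique up to
$\simeq$. We call it a {\em strict model}. It is obtained from a cofibrant
resolution by extension of scalars, so it inherits the charge grading.

If $f\in B$ is a cocycle of degree zero then $B[f^{-1}]$ is a dg BV algebra,
since differential operators extend uniquely to localisations. Its cohomology is
$H(B)[f^{-1}]$, and any morphism sending $f$ to a unit extends to it.

We write $B[t,dt]$ for the algebra of polynomial forms on the interval with
values in $B$. A {\em homotopy} is a morphism with target $B[t,dt]$. The
{\em homotopy pullback} of a diagram $B_1\to B_{12}\leftarrow B_2$ is the dg BV
algebra
\[
\check B=B_1\times_{B_{12}}B_{12}[t,dt]\times_{B_{12}}B_2 .
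\]
It has a Mayer--Vietoris sequence
\begin{equation}\label{mv}
H^{n-1}(B_{12})\xrightarrow{\ \delta\ }H^n(\check B)\to
H^n(B_1)\oplus H^n(B_2)\to H^n(B_{12}),
\end{equation}
where $\delta c=(0,dt\,c,0)$. Thus a termwise quasi-isomorphism of diagrams
induces a quasi-isomorphism of homotopy pullbacks.

Our basic example is the algebra of polyvector fields on the plane,
\[
P=\C[x,y,\xi,\eta],\qquad d=0,\qquad
\Delta=\dv=\partial_x\partial_\xi+\partial_y\partial_\eta .
\]
Here $x,y$ have degree $0$ and charges $(1,0)$, $(0,1)$, while $\xi,\eta$ have
degree $1$ and charges $(-1,0)$, $(0,-1)$.

For the punctured plane $X=\C^2\setminus0$ we use the algebraic Dolbeault complex
of~\cite{fhk}. Put $r=|x|^2+|y|^2$, $x^*=\bar x/r$, $y^*=\bar y/r$ and
$\varpi=(\bar x\,d\bar y-\bar y\,d\bar x)/r^2$, and let
\[
A=A^0\oplus A^0\varpi,\qquad A^0=\C[x,y,x^*,y^*]/(xx^*+yy^*-1).
\]
The charges of $x^*,y^*,\varpi$ are $(-1,0)$, $(0,-1)$, $(-1,-1)$. The
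differential $d=\bar\partial$ is $\C[x,y]$-linear, with
\[
dx^*=-y\varpi,\qquad dy^*=x\varpi .
\]
The derivations $\partial_x,\partial_y$ act on $A$ and commute with $d$. We have
$\partial_xx^*=-x^*x^*$, $\partial_xy^*=-x^*y^*$,
$\partial_x\varpi=-2x^*\varpi$, and similarly for $\partial_y$.

The complex $A$ is the relative de Rham complex of the bundle of affine lines
$\operatorname{Spec}A^0\to X$, so it computes the algebraic cohomology
$H^*(X,\cO)$. Since $\varpi=d(y^*/x)=d(-x^*/y)$, the class of $\varpi$
corresponds to the \v Cech cocycle $1/xy$. Hence $H^0(A)=\C[x,y]$, and the classes
$\partial_x^i\partial_y^j\varpi$, $i,j\geq0$, form a basis of $H^1(A)$.

On $\cT=A[\xi,\eta]$ we have the operator $\dv$ and the graded commutative
algebra $A[\partial_\xi,\partial_\eta]$ of {\em contractions}. Among the
contractions are the derivations
\[
\iota=x^*\partial_\xi+y^*\partial_\eta,\qquad
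\jmath=-[d,\iota]=\varpi(y\partial_\xi-x\partial_\eta),
\]
and their product $\iota\jmath=\varpi\,\partial_\xi\partial_\eta$. Up to sign,
this product is contraction with the Bochner--Martinelli form
$\varpi\wedge dx\wedge dy$.

\begin{lem}\label{twisted}
We have $[\dv,\iota]=[\dv,\jmath]=0$. For each $h\in\C$ the operator
\[
\Delta_h=\dv+h\,\varpi\,\partial_\xi\partial_\eta
\]
makes $\cT$ a dg BV algebra, which we denote by $\cT_h$.
\end{lem}
\begin{proof}
The formulas for the derivatives of $x^*,y^*$ give $[\dv,\iota]=-\iota^2=0$. As
$[d,\dv]=0$ we also have $[\dv,\jmath]=0$. Finally $\dv^2=0$,
$(\iota\jmath)^2=0$ and $[d,\iota\jmath]=-\jmath^2=0$.
\end{proof}

\section{A free resolution}

We now resolve $P$ by a dg BV algebra with only five generators of non-negative
degree.

Let $R=\C[\hbar,p_1,p_2,q_1,q_2]$ be the free graded commutative algebra with
$|\hbar|=|p_i|=2$ and $|q_i|=1$. Give $\hbar$ charge zero, and assign the other
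charges so that
\[
\Theta_P=p_1x+p_2y+q_1\xi+q_2\eta\;\in\;R\otimes P
\]
has charge zero. Then $\Delta\Theta_P=0$, and
$\omega=\frac12\{\Theta_P,\Theta_P\}$ lies in $R\otimes1$.

In this section $\rho$ runs over the monomials of $R$ which involve at least one
of the $p_i,q_i$. The {\em order} of $\rho$ is its number of factors, and its
{\em length} is the number of factors other than $\hbar$. Let $\cF$ be the free
unital BV algebra on generators $\theta_\rho$, of degree $2-|\rho|$ and of charge
opposite to that of $\rho$. Put $\Theta=\sum_\rho\rho\,\theta_\rho$, and define
$d$ on the generators by the master equation
\begin{equation}\label{qme}
d\Theta+\hbar\Delta\Theta+{\textstyle\frac12}\{\Theta,\Theta\}=\omega .
\end{equation}
Extend $d$ to a derivation which anticommutes with $\Delta$. If we apply
$d+\hbar\Delta$ to (\ref{qme}), and use the Jacobi identity and $\{\omega,-\}=0$,
we obtain $d^2\Theta=0$. Thus $\cF$ is a dg BV algebra. Since $\Theta_P$ also
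satisfies (\ref{qme}), there is a morphism $\cF\to P$ with
$\Theta\mapsto\Theta_P$.

The element $d\theta_\rho$ involves only generators of smaller order. The
generators of order one are cocycles, and we call them $x,y,\xi,\eta$. There is
one further generator of non-negative degree, namely $\kappa=\pm\theta_{q_1q_2}$,
and we choose its sign so that
\[
d\kappa=\{\xi,\eta\},\qquad|\kappa|=0 .
\]

\begin{prop}\label{resolution}
The morphism $\cF\to P$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
As a commutative algebra $\cF$ is the symmetric algebra $S(L)$, where $L$ is the
free Lie algebra, with bracket of degree $-1$, on the elements $\theta_\rho$ and
$\Delta\theta_\rho$. Filter $\cF$ by total length and $P$ by polynomial degree.
On the associated graded objects the term $\omega$ disappears from (\ref{qme}),
so that $L$ becomes a dg Lie algebra, and our map becomes $S(L)\to S(W)$. Here
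$W$ is the abelian Lie algebra spanned by $x,y,\xi,\eta$. It is enough to show
that $L\to W$ is a quasi-isomorphism.

Let $L'\subset L$ be the dg Lie subalgebra generated by those $\theta_\rho$ with
$\rho$ not divisible by $\hbar$. It is the cobar construction of the
Chevalley--Eilenberg coalgebra of $W$, so $L'\to W$ is a quasi-isomorphism; see
for example~\cite{lv}. Now filter $L$ and $L'$ by the number of generators in a
bracket. In each length this filtration is finite. The associated graded
differential is induced by $\theta_{\hbar\rho}\mapsto-\Delta\theta_\rho$. Hence
the generators of $L$ which are not in $L'$ span an acyclic direct summand of the
complex of generators. The free Lie algebra functor preserves
quasi-isomorphisms, so $L'\to L$ is a quasi-isomorphism too.
\end{proof}

\begin{lem}\label{lifting}
Let $C$ be a dg BV algebra with $H^n(C)=0$ for $n<0$. Let $x,y,\xi,\eta\in C$ be
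cocycles whose classes define a morphism of BV algebras $P\to H(C)$.
\begin{enumerate}
\item For any $k\in C$ of degree $0$ and charge $(-1,-1)$ with
$dk=\{\xi,\eta\}$, there is a morphism $g\colon\cF\to C$ which takes
$x,y,\xi,\eta$ to the given cocycles and $\kappa$ to $k$.
\item If $g$ and $g'$ both take $x,y,\xi,\eta$ to the given cocycles, and
$g'(\kappa)-g(\kappa)$ is a coboundary, then $g$ and $g'$ are joined by a
homotopy which is constant on $x,y,\xi,\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We define $g(\theta_\rho)$ by induction on the order. The obstruction is the
class of the cocycle $g(d\theta_\rho)$ in $H^{3-|\rho|}(C)$. In order two it is,
up to sign, the image in $H(C)$ of a coefficient of
$\omega-\hbar\Delta\Theta_P-\frac12\{\Theta_P,\Theta_P\}=0$, and for $g(\kappa)$
we may take $k$. In order three or more we have $|\rho|\geq4$, because
$q_i^2=0$, so the obstruction has negative degree.

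(2) Let $J$ be the kernel of the evaluation $C[t,dt]\to C\times C$ at the two
endpoints. Integration gives $H^{n+1}(J)\cong H^n(C)$. Take the homotopy $G$ to
be constant in order one, and suppose it is defined in orders below that of a
generator $\theta$. Put $e=(1-t)g(\theta)+tg'(\theta)$. Then $de-G(d\theta)$ is a
cocycle of $J$, and it determines a class in $H^{|\theta|}(C)$. For
$\theta=\kappa$ this is the class of $g'(\kappa)-g(\kappa)$, and otherwise
$|\theta|<0$. So $de-G(d\theta)=de'$ for some $e'\in J$, and we put
$G(\theta)=e-e'$.
\end{proof}

\section{Main theorem}

We isolate here the properties of the BRST cohomology that we need, and show that
a single number then fixes the homotopy type. The string itself appears in the
next section.

\begin{defn}\label{planar}
A {\em planar algebra} is a dg BV algebra $B$ with classes
$x,y,\xi,\eta\in H(B)$ and a morphism of BV algebras $\psi\colon H(B)\to P$
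taking them to the generators of the same names, such that the kernel $I$ of
$\psi$ is spanned by the elements
\begin{equation}\label{span}
\{\xi,-\}^i\{\eta,-\}^j(\xi^a\eta^bK),\qquad i,j\geq0,\quad a,b\in\{0,1\},
\end{equation}
where $K=\{\xi,\eta\}$.
\end{defn}

Both components of the charge of any element (\ref{span}) are negative. It
follows that each element of $I$ is killed by a power of $x$ and by a power of
$y$, and that $xK=yK=0$ in $H(B)$. Choose cocycles representing $x,y,\xi,\eta$,
denote them by the same letters, and write
\[
xK=d\alpha,\qquad yK=d\beta
\]
in $B$. Then $y\alpha-x\beta$ is a cocycle of degree and charge zero, so its
class is $h\cdot1$ for some $h\in\C$. We call $h$ the {\em flux} of $B$. It is
the Massey product $\langle x,K,y\rangle$. It does not depend on the choices,
since $H^0(B)$ vanishes in charges $(0,-1)$ and $(-1,0)$.

\begin{lem}\label{model}
For $h\neq0$ the algebra $\cT_h$ is planar, with flux $h$.
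\end{lem}
\begin{proof}
We have $H(\cT_h)=P\oplus H^1(A)[\xi,\eta]$. The second summand is a BV ideal,
and we let $\psi$ be the quotient map. Now $K=-\Delta_h(\xi\eta)=h\varpi$. On
multiples of $\varpi$ the operators $\{\xi,-\}$ and $\{\eta,-\}$ are
$-\partial_x$ and $-\partial_y$, because $\varpi^2=0$. So the elements
(\ref{span}) form a basis of $\ker\psi$. We may take $\alpha=hy^*$ and
$\beta=-hx^*$, and then $y\alpha-x\beta=h$.
\end{proof}

\begin{thm}\label{main}
Let $B$ be a planar algebra with flux $h\neq0$. Then $B\simeq\cT_h$, by a zigzag
which preserves the classes $x,y,\xi,\eta$.
\end{thm}
\begin{proof}
We use subscripts $1$, $2$ and $12$ for localisation at $x$, $y$ and $xy$. Since
$I$ is torsion, $\psi$ identifies the cohomology of the diagram
\begin{equation}\label{cover}
B_1\to B_{12}\leftarrow B_2
\end{equation}
with $P_1\to P_{12}\leftarrow P_2$. Let $\check B$ be its homotopy pullback.

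We first show that $B\to\check B$ is a quasi-isomorphism. As $P_1\cap P_2=P$, the
sequence (\ref{mv}) reduces to
\[
0\to N\xrightarrow{\ \delta\ }H(\check B)\to P\to0,\qquad N=P_{12}/(P_1+P_2).
\]
The composite $H(B)\to H(\check B)\to P$ is the surjection $\psi$, so we must
check that the induced map $I\to N$ is bijective. In $\check B$ we have
\[
K-d\bigl(\alpha/x,\;(1-t)\alpha/x+t\beta/y,\;\beta/y\bigr)
=\delta(\alpha/x-\beta/y),
\]
and by the definition of the flux
\begin{equation}\label{overlap}
[\alpha/x-\beta/y]=h/xy\quad\text{in }H^0(B_{12}).
\end{equation}
Up to sign, $\delta$ commutes with multiplication and with bracketing by $\xi$
and $\eta$. The element (\ref{span}) is therefore sent to
\[
\pm h\,i!\,j!\;x^{-1-i}y^{-1-j}\xi^a\eta^b\;\in\;N .
\]
So a spanning family of $I$ is sent to a basis of $N$, as required.

It remains to show that $\check B$ depends only on $h$. By
Proposition~\ref{resolution} we have $H(\cF_{12})=P_{12}$. Thus
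Lemma~\ref{lifting}(1) gives three morphisms preserving $x,y,\xi,\eta$,
\begin{align*}
g_1&\colon\cF\to B_1,&g_1(\kappa)&=\alpha/x,\\
g_2&\colon\cF\to B_2,&g_2(\kappa)&=\beta/y,\\
\sigma&\colon\cF\to\cF_{12},&\sigma(\kappa)&=\kappa-h/xy,
\end{align*}
where $\sigma$ is chosen independently of $B$. The extensions
$g_1\colon\cF_1\to B_1$, $g_1\colon\cF_{12}\to B_{12}$ and
$g_2\colon\cF_2\to B_2$ are quasi-isomorphisms, because in cohomology they are
maps of algebras which fix the generators.

By (\ref{overlap}) the element $g_1\sigma(\kappa)-g_2(\kappa)$ is a coboundary
in $B_{12}$. Lemma~\ref{lifting}(2) gives a homotopy $G$ from $g_1\sigma$ to
$g_2$, and since $G(y)=y$ it extends to $G\colon\cF_2\to B_{12}[t,dt]$. Consider
the four diagrams
\[
\begin{array}{ccccc}
\cF_1&\longrightarrow&\cF_{12}&\xleftarrow{\ \ \sigma\ \ }&\cF_2,\\[2pt]
B_1&\longrightarrow&B_{12}&\xleftarrow{\ g_1\sigma\ }&\cF_2,\\[2pt]
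B_1&\longrightarrow&B_{12}[t,dt]&\xleftarrow{\ \ G\ \ }&\cF_2,\\[2pt]
B_1&\longrightarrow&B_{12}&\xleftarrow{\ \ g_2\ \ }&\cF_2.
\end{array}
\]
The first maps to the second by $(g_1,g_1,1)$. The third maps to the second and
to the fourth by evaluation at $t=0$ and $t=1$. The fourth maps to (\ref{cover})
by $(1,1,g_2)$. All these maps are termwise quasi-isomorphisms. Hence $B$ is
equivalent to the homotopy pullback of the first diagram, compatibly with
$x,y,\xi,\eta$. By Lemma~\ref{model} the same is true of $\cT_h$.
\end{proof}

\section{Vertex algebras and the $c=1$ string}

We refer to~\cite{fbz} for vertex algebras and to~\cite{lz93} for topological
ones. We need only the following part of the structure. A topological vertex
algebra $V$ is graded by degree, or ghost number, and by the integer eigenvalues
of $L_0$, called weights. It has a square zero derivation $Q$ of degree $1$ and
weight $0$. It also has anticommuting square zero operators $b_{-1},b_0$, of
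degree $-1$ and weights $1,0$, which kill the vacuum $\vac$ and satisfy
\begin{gather*}
[Q,b_{-1}]=L_{-1},\qquad[Q,b_0]=L_0,\\
[b_{-1},Y(a,z)]=Y(b_{-1}a,z),\qquad[b_0,Y(a,z)]=Y((b_0+zb_{-1})a,z).
\end{gather*}
In weight $s\neq0$ the operator $b_0/s$ is a contracting homotopy, so the
inclusion of the weight zero part $V_0$ in $V$ is a quasi-isomorphism. Lian and
Zuckerman proved that the product $a_{(-1)}b$ and the operator $b_0$ make $H(V)$
a BV algebra. We lift this structure to $V_0$.

Let $\Conf_n$ be the variety of $n$ distinct points $z_1,\dots,z_n$ of $\C$. We
attach to each point a scale $t_i\in\C^*$ and write $\tau_i=dt_i/t_i$. Put
\[
\cC(n)=\Omega^*(\Conf_n)_0\otimes{\textstyle\bigwedge}[\tau_1,\dots,\tau_n],
\qquad n\geq0,
\]
where $\Omega^*(\Conf_n)_0$ consists of the algebraic forms which are invariant
under dilation of $\C$. We define chain maps
\[
\circ_i^*\colon\cC(n+k-1)\to\cC(n)\otimes\cC(k)
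\]
as follows. Substitute
\begin{equation}\label{subst}
(z_i+t_iw_j,\;t_is_j),\qquad j=1,\dots,k,
\end{equation}
for the $k$ points and scales starting at the $i$th, expand in a Laurent series
in $t_i$, writing $dt_i=t_i\tau_i$, and take the constant term. This term is
dilation invariant in the $w_j$, since they occur only through $t_iw_j$, and hence
in the $z$ variables also.

These maps make $\cC$ a dg cooperad, with $\cC(0)=\C$ and with counit the
augmentation of $\cC(1)=\bigwedge[\tau_1]$. Indeed the substitutions are
associative and equivariant. After two of them, each denominator is a monomial in
the two expansion variables times an invertible power series, so the two constant
terms may be taken in either order. Let $\cP$ be the dual dg operad,
$\cP(n)=\cC(n)^*$.

\begin{prop}\label{operad}
There is a surjective quasi-isomorphism $\pi\colon\cP\to\BV$. For any topological
vertex algebra $V$ the complex $V_0$ is a $\cP$-algebra, and the induced
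structure on $H(V)$ is that of Lian and Zuckerman.
\end{prop}
\begin{proof}
The {\em logarithmic forms} are the polynomials in the $\tau_i$ and the forms
$\ell_{ij}=d\log(z_i-z_j)$. Forms of non-zero homogeneity are acyclic by Cartan's
formula. So by Arnold's theorem~\cite{arnold} the logarithmic forms map
isomorphically onto $H(\cC(n))$. Their expansions contain no negative powers of
$t_i$, so $\circ_i^*$ is multiplicative on them. For inner points $j,j'$ and an
outer point $l$ it is given by
\[
\ell_{jj'}\mapsto\tau_i+\ell_{jj'},\qquad\ell_{jl}\mapsto\ell_{il},\qquad
\tau_j\mapsto\tau_i+\tau_j .
\]
Thus the logarithmic forms are a subcooperad, namely the cohomology of the framed
little discs. Its dual is $\BV$ by~\cite{getzler}, and we let $\pi$ be
restriction of functionals.

Now put $\bY(a,z)=Y(e^{dz\,b_{-1}}a,z)$ and $U(t)=t^{L_0}e^{\tau b_0}$, where
$\tau=dt/t$. With $d$ the de Rham differential, the relations above give
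\begin{gather}
[d+Q,\bY(a,z)]=\bY(Qa,z),\qquad[d+Q,U(t)]=0,\label{closedness}\\
U(t)\,\bY(a,w)\,U(t)^{-1}=\bY(U(t)a,tw),\label{covariance}
\end{gather}
where $d(tw)=t(dw+w\tau)$. For $a_1,\dots,a_n\in V_0$, let $\Xi(a_1,\dots,a_n)$
be the component of weight zero of
\begin{equation}\label{correlator}
\bY(U(t_1)a_1,z_1)\cdots\bY(U(t_n)a_n,z_n)\vac .
\end{equation}
By locality, (\ref{correlator}) becomes a power series in the $z_i$ after
multiplication by a power of $\prod_{i<j}(z_i-z_j)$. Each weight component of this
series is homogeneous, and hence polynomial. So $\Xi$ is a map
$V_0^{\otimes n}\to\cC(n)\otimes V_0$. It is equivariant by locality, and it is a
chain map by (\ref{closedness}).

Make the substitution (\ref{subst}) in such a product of $n+k-1$ fields, and call
the inner arguments $c_1,\dots,c_k$. By associativity of the vertex algebra, the
derivation property of $b_{-1}$, and (\ref{covariance}), the expansion in $t_i$ is
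obtained by replacing the $k$ inner fields by the one field
\[
\bY\bigl(U(t_i)\,\bY(U(s_1)c_1,w_1)\cdots\bY(U(s_k)c_k,w_k)\vac,\;z_i\bigr).
\]
The component of weight $s$ of the inner product is multiplied by $t_i^s$. Taking
the constant term, we obtain
\[
\circ_i^*\,\Xi(a_1,\dots,c_1,\dots,c_k,\dots,a_n)
=\Xi(a_1,\dots,\Xi(c_1,\dots,c_k),\dots,a_n),
\]
with the usual Koszul signs. So $\cP$ acts on $V_0$ by pairing with $\Xi$.

In arity one $\Xi(a)=a+\tau_1b_0a$, and we normalise $\Delta$ so that it acts as
$b_0$. Let $\sm\in\cP(2)$ send a function to its restriction to $z_2=0$, which is
a constant. Then $\pi(\sm)$ is the product, and $\sm(a,b)=a_{(-1)}b$.
\end{proof}

We turn to the chiral algebra $\cA$ of the $c=1$ string
\cite[Section 3.1]{lz95}. In terms of the matter and Liouville bosons
$\mathsf X$ and $\phi$, put $u=(i\mathsf X-\phi)/\sqrt2$ and
$v=(-i\mathsf X-\phi)/\sqrt2$. Then $\cA$ is the tensor product of the $bc$
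ghosts with the vertex algebra of the lattice $\Z u\oplus\Z v$, where
\[
(u,u)=(v,v)=0,\qquad(u,v)=-1 .
\]
The lattice factor has stress tensor
$-\partial u\,\partial v-\partial^2u-\partial^2v$, of central charge $26$, and $Q$
is the BRST operator. The state $e^{iu+jv}$ has weight $1-(i+1)(j+1)$, and we
give its Fock space the charge $(i,j)$.

The cohomology of $\cA$ was determined in~\cite{lz93}. The following is a
restatement of \cite[Theorems 5.1, 5.2, Propositions 5.3, 5.7]{lz95}.

\begin{thm}[Lian--Zuckerman]\label{cohomology}
For a suitable choice of signs, the classes of the cocycles
\[
x=(cb-\partial v)e^u,\quad y=(cb-\partial u)e^v,\quad
\xi=\pm ce^{-u},\quad\eta=\pm ce^{-v}
\]
are sent to the generators of $P$ by a charge preserving morphism of BV algebras
$\psi\colon H(\cA)\to P$. Its kernel is spanned by the elements (\ref{span}), and
$K=\pm ce^{-u-v}$.
\end{thm}

So any strict model of $\cA_0$ is a planar algebra.

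\begin{lem}\label{flux}
The flux of a strict model of $\cA_0$ is $\pm1$.
\end{lem}
\begin{proof}
The cocycle $\sm\circ_1\sm-\sm\circ_2\sm$ lies in the acyclic complex $\ker\pi$.
Hence there is $\sn\in\cP(3)$, of degree $-1$ and vanishing on logarithmic forms,
such that
\[
\sn(df)=(\sm\circ_1\sm-\sm\circ_2\sm)(f)
\]
for all functions $f\in\cC(3)$. In any $\cP$-algebra $\sn$ is a homotopy for the
associativity of $\sm$. If $\sm(x,K)=d\alpha$ and $\sm(K,y)=d\beta$, the Massey
product $\langle x,K,y\rangle$ is the class of
\[
\sm(\alpha,y)-\sm(x,\beta)\pm\sn(x,K,y),
\]
and it is preserved by quasi-isomorphisms. In a strict model $\sn$ acts as zero
and this class is the flux. We may therefore compute the flux in $\cA_0$.

In the product $Y(x,z)K$ the exponentials contribute the factor
$z^{(u,-u-v)}=z$. The only contractions are that of $cb$ with $c$, which gives
$c/z$, and that of $-\partial v$ with $e^{-u-v}$, which gives $-c/z$. They
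cancel, so $Y(x,z)K$ vanishes at $z=0$. The same holds for $y$, and so, using
skew-symmetry, $\sm(x,K)=\sm(K,y)=0$. We take $\alpha=\beta=0$.

Let $\gamma$ be the one-form part of $\Xi(x,K,y)$. The only states of weight zero,
charge zero and degree at most zero are the multiples of $\vac$. Hence $\gamma$
is a scalar form, and it is closed because $(d+Q)\Xi(x,K,y)=0$. Write
$z_{ij}=z_i-z_j$. Since $b_{-1}K=\pm e^{-u-v}$, the coefficient of $dz_2$ in
$\gamma$ is, up to sign, the vacuum component of
$Y(x,z_1)Y(e^{-u-v},z_2)Y(y,z_3)\vac$. By Wick's theorem it equals
\begin{equation}\label{wick}
\pm\frac{z_{12}z_{23}}{z_{13}}
\left(\frac1{z_{13}^2}-\frac1{z_{13}^2}+\frac1{z_{12}z_{32}}\right)
=\mp\frac1{z_{13}} .
\end{equation}
The prefactor comes from the exponentials. The three terms come from contracting
$cb$ with $cb$, from contracting $\partial v$ with $\partial u$, and from
contracting both $\partial v$ and $\partial u$ with $e^{-u-v}$.

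The closed form $\gamma$ is the sum of an exact form $df$ and a logarithmic form.
As (\ref{wick}) has no residues in $z_2$, the logarithmic form does not involve
$dz_2$. Thus $f=\pm z_{23}/z_{13}+f_0(z_1,z_3)$, and by homogeneity
\[
f(z_1,z_2,0)=\pm z_2/z_1+\text{constant}.
\]
Now $(\sm\circ_1\sm)(f)$ is the constant term in $t$ of $f(z+tw,z,0)$, and
$(\sm\circ_2\sm)(f)$ is that of $f(z,tw,0)$. For the function $z_2/z_1$ these are
$1$ and $0$. So $\sn(x,K,y)=\pm\sn(df)\vac=\pm\vac$.
\end{proof}

The sign of the flux is reversed if $\Delta$ is replaced by $-\Delta$, and we
shall not need to fix it. Combining Theorems~\ref{main} and~\ref{cohomology} with
Lemma~\ref{flux}, we obtain:

\begin{thm}\label{chiral}
The chiral BRST complex of the $c=1$ string is equivalent, as a homotopy BV
algebra, to the algebra $\cT_h$ of twisted polyvector fields on
$\C^2\setminus0$, with $h=\pm1$. The equivalence preserves charges and the
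classes $x,y,\xi,\eta$, and takes $ce^{\sqrt2\phi}$ to $\pm\varpi$.
\end{thm}

\begin{cor}\label{nonformal}
The chiral BRST complex is not formal, even as a homotopy associative algebra and
with charges ignored.
\end{cor}
\begin{proof}
The indeterminacy of $\langle x,K,y\rangle$ is then the ideal $(x,y)$ of
$H^0(\cA)=\C[x,y]$, which does not contain $\pm1$.
\end{proof}

\section{Applications}

The closed string complex $\cB$ is the part of $\cA\otimes\bar\cA$ on which the
left and right Liouville momenta agree \cite[Section 6]{lz95}. In other words we
keep the charges $(i,j;i',j')$ with $i+j=i'+j'$. Its BV operator is
$b_0-\bar b_0$, which corresponds to rotation of the string. The left and right
movers are independent, and we give $\cB$ the tensor product homotopy structure.
That is, if $B$ is a strict model of $\cA_0$ and $\bar B$ is the same algebra with
operator $-\Delta$, then the corresponding part of $B\otimes\bar B$ is by
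definition a strict model of $\cB$.

Let $\C^*$ act on $X\times X$ with weights $(1,-1)$. The action is free, and the
quotient is the punctured conifold $Z$. The problem posed in
\cite[Section 7]{lz95} may be stated as follows.

\begin{conj}\label{lzconj}
There is a B-model of $Z$, deforming the Kodaira--Spencer BV algebra
$H^*(Z,\bigwedge T_Z)$, whose cohomology is $H(\cB)$. Moreover the isomorphism
comes from an equivalence of the two theories.
\end{conj}

We first define the B-model. We use primes for the second factor of
$\cT\otimes\cT$, and from now on $\dv$ denotes the sum of the two divergences.
Let $\cM$ be the dg algebra of $\C^*$-invariants in $\cT\otimes\cT$. With $h=\pm1$
as in Theorem~\ref{chiral}, put
\begin{equation}\label{deltaZ}
\Delta_Z=\dv+h(\iota+\iota')(\jmath-\jmath').
\end{equation}
The action of $\C^*$ is generated by the vector field
\[
E=e-e'\in\cM,\qquad e=x\xi+y\eta,
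\]
and we let $\cK=\cM/E\cM$. The quotient of $\bigwedge T_{X\times X}$ by $E$ is
the pullback of $\bigwedge T_Z$, and $A\otimes A$ is the relative de Rham complex
of an affine space bundle over $X\times X$ with affine total space. So $\cK$ is an
algebraic Dolbeault complex for $Z$, and
\[
H(\cK)=H^*(Z,{\textstyle\bigwedge}T_Z).
\]
Up to sign, the second term of (\ref{deltaZ}) is contraction with the
$(2,1)$-form
\[
\partial\log(rr')\wedge\partial\bar\partial\log(r/r'),
\]
which is pulled back from $Z$.

\begin{thm}\label{closed}
\begin{enumerate}
\item The closed string $\cB$ is equivalent, as a homotopy BV algebra, to
$(\cM,\Delta_Z)$. The class $x\xi+y\eta+\bar x\bar\xi+\bar y\bar\eta$ of $\cB$
corresponds to $E$.
\item The operator $\Delta_Z$ descends to $\cK$. There is an exact sequence
\[
0\to\cK[-1]\xrightarrow{\ E\ }\cM\to\cK\to0
\]
in which the quotient map is a morphism of dg BV algebras.
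\item Let $\cM[\varphi]$ be obtained by adjoining a variable of degree zero with
$d\varphi=E$, and extending $\Delta_Z$ linearly over $\C[\varphi]$. Then
$\varphi\mapsto0$ defines a quasi-isomorphism of dg BV algebras
$\cM[\varphi]\to\cK$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Changing the signs of $\xi$ and $\eta$ identifies $(\cT,-\Delta_h)$ with
$\cT_{-h}$. By Theorem~\ref{chiral}, therefore, $\cB$ is equivalent to $\cM$ with
the operator $\dv+h(\iota\jmath-\iota'\jmath')$, and the given class goes to
$e-e'$. On $\cM[t,dt]$ consider the second order operator
\[
\dv+h\bigl(\iota\jmath-\iota'\jmath'-[d,t\,\iota\iota']\bigr).
\]
The expression in parentheses is an odd contraction, so it has square zero. By
Lemma~\ref{twisted} it anticommutes with $d$ and with $\dv$. Thus $\cM[t,dt]$ is
a dg BV algebra, and the evaluations at $t=0$ and $t=1$ are quasi-isomorphisms.
At $t=0$ we recover the operator above. At $t=1$ we obtain $\Delta_Z$, since
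$[d,\iota\iota']=\iota\jmath'-\iota'\jmath$.

(2) On $\cT$ we have
\[
[\dv,e]=2+x\partial_x+y\partial_y-\xi\partial_\xi-\eta\partial_\eta,
\]
which acts in charge $(i,j)$ as $2+i+j$. Hence $[\dv,E]=0$ on $\cM$. Also
$\iota(e)=1$ and $\jmath(e)=0$, so the derivations $\iota+\iota'$ and
$\jmath-\jmath'$ both kill $E$. It follows that $[\Delta_Z,E]=0$, and $E\cM$ is a
BV ideal. Finally $[\iota,E]=1$, so the kernel of multiplication by $E$ is $E\cM$.

(3) The relation $[\Delta_Z,E]=0$ shows that $\cM[\varphi]$ is a dg BV algebra.
Filter it and $\cK$ by the degree in $\varpi,\varpi'$, which is at most two. The
associated graded differentials are $E\partial_\varphi$ and zero. By (2), the
complex $\cdots\to\cM\varphi^2\to\cM\varphi\to\cM$ is a resolution of $\cK$.
\end{proof}

\begin{rem}
Theorem~\ref{closed} proves Conjecture~\ref{lzconj} at the level of homotopy BV
algebras, with B-model $(\cK,\Delta_Z)$, once the class $E$ is killed. Some such
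correction is unavoidable. Indeed $H^6(\cB)$ contains the non-zero class
$\varpi\xi\eta\,\varpi'\xi'\eta'$, whereas $\cK$ vanishes above degree five. The
exact sequence in (2) explains the near isomorphism noticed in~\cite{lz95}. That
paper writes the BV operator as $b_0+\bar b_0$. With this convention
Theorem~\ref{chiral} gives the invariants of $\cT_h\otimes\cT_h$ instead; we used
the minus sign to make the flux descend to $Z$.
\end{rem}

\subsection{The cosmological constant}

The class $E$ is a multiple of the state $a+\bar a$ of~\cite{wz}, which is
formally the BRST variation of the Liouville field. So the variable $\varphi$ is
an algebraic substitute for that field, which is not itself a state of $\cB$. It
is expected that the cosmological constant of the $c=1$ string is not the
exponential $K\bar K$, but its product with the Liouville
field~\cite{polchinski}. In our model $K\bar K$ is $\pm\varpi\varpi'$, and the
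product can be completed to an exact solution of the master equation.

Let $\zeta=x^*\eta-y^*\xi$, and put
\[
\lambda=\varphi\,\varpi\varpi'+\varpi\zeta'+\varpi'\zeta\;\in\;\cM[\varphi].
\]

\begin{prop}
\begin{enumerate}
\item We have $d\lambda=\Delta_Z\lambda=\{\lambda,\lambda\}=0$. Hence for each
$\mu\in\C$ the differential $d_\mu=d-\mu\{\lambda,-\}$ makes $\cM[\varphi]$ and
$\cK$ into dg BV algebras.
\item For $\mu\neq0$ the ground ring $H^0(\cK,d_\mu)$ is
\[
\C[x_1,x_2,x_3,x_4]/(x_1x_4-x_2x_3-\mu).
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $d\zeta=-\varpi e$ we have
$d(\varpi\zeta'+\varpi'\zeta)=-\varpi\varpi'E$, and so $d\lambda=0$. Next,
$\lambda^2=2\varpi\zeta'\varpi'\zeta$. The second term of $\Delta_Z$ kills
$\lambda$ because it lowers the polyvector degree by two. It kills $\lambda^2$
because it raises the degree in $\varpi,\varpi'$. The formulas of
Section~\ref{conventions} give $\dv\zeta=\dv(\varpi\zeta)=0$, so $\dv$ kills
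$\lambda$ and $\lambda^2$ as well.

(2) The matrix
\[
g=\begin{pmatrix}x&-y^*\\y&x^*\end{pmatrix}
\]
identifies $A^0$ with the ring of functions on $SL_2$. For $f\in A^0$ write
$df=\varpi\,\chi(f)$. The derivation $\chi$ kills the first column of $g$ and
sends the second to minus the first. The vector field $\zeta$ sends the first
column to the second and kills the second. For a function $f$ on
$SL_2\times SL_2$ we have
\[
d_\mu f=\varpi\,(\chi+\mu\zeta')(f)+\varpi'\,(\chi'+\mu\zeta)(f).
\]
So $H^0(\cK,d_\mu)$ is the ring of functions killed by the three linearly
independent left invariant vector fields $\chi+\mu\zeta'$, $\chi'+\mu\zeta$ and
$E$. By the description just given, all three kill the entries of the matrix
\[
\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}
=g\begin{pmatrix}1&0\\0&\mu\end{pmatrix}g'^{\,T}.
\]
This is the orbit map of a transitive action of $SL_2\times SL_2$ on the matrices
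of determinant $\mu$. The stabiliser is isomorphic to $SL_2$, so it is connected
and our three vector fields span its Lie algebra. Their common kernel is therefore
the ring of functions on the orbit.
\end{proof}

Thus the deformation by $\lambda$ replaces the conifold by the smooth quadric, as
predicted in~\cite{gv,witten}.

\end{document}
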